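\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,textheight=22cm,textwidth=15cm]{geometry}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bs}{\backslash}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{propo}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\title{Intertwining operators and rigidity for non-unitary representations of a uniform lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

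\begin{document}
\maketitle

\begin{abstract}
Let $\chi$ be an irreducible finite-dimensional representation of a uniform lattice $\Gamma$ in a simple Lie group $G$. We show that the bounded intertwining operators of $L^2(\Gamma\bs G,\chi)$ are Hecke operators, unless $\chi$ is the tensor product of a unitary representation and a representation of a finite cover of $G$. Outside this case $L^2(\Gamma\bs G,\chi)$ has no direct summand of finite length, and it determines $\Gamma$ and $\chi$ up to conjugation and induction.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected, non-compact, simple Lie group with finite center and let $\Gamma\subset G$ be a uniform lattice. We call a finite-dimensional complex representation $\chi:\Gamma\to\GL(V)$ a \emph{twist}. The group $G$ acts by right translation on the Hilbert space $L^2(\Gamma\bs G,\chi)$ of locally square integrable functions $f:G\to V$ with $f(\gamma x)=\chi(\gamma)f(x)$. For unitary $\chi$ this representation splits into irreducibles,
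\begin{equation}\label{unitary}
 L^2(\Gamma\bs G,\chi)=\widehat{\bigoplus}_{\pi\in\widehat G}\,m(\pi)\,\pi .
\end{equation}
Its commutant is then infinite-dimensional, and its isomorphism class is just the list of the numbers $m(\pi)$. Gelfand \cite{gelfand} asked whether this list determines $\Gamma$ and $\chi$. By the examples of Vign\'eras \cite{vigneras} and Sunada \cite{sunada} it does not. In higher rank it need not even determine the commensurability class of $\Gamma$ \cite{lsv}. For the commensurability question in hyperbolic geometry see \cite{reid}.

For non-unitary $\chi$, M\"uller \cite{mueller} proved a trace formula for the twisted Laplacian. Deitmar and Monheim \cite{dm} replaced (\ref{unitary}) by a filtration with irreducible quotients and obtained the trace formula on the group. Deitmar \cite{deitmar} extended this to other groups, and showed for semisimple $G$ that an algebraic direct sum of subrepresentations of finite length is dense. These results leave open whether the pieces can be split off by bounded projections, and when two such representations are isomorphic. We answer both questions by computing the intertwining operators.

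Call an irreducible twist \emph{standard} if, on a finite cover of $G$, it has the form $F\otimes\omega$, where $F$ is a representation of the Lie group and $\omega$ is unitary. By superrigidity \cite{margulis,corlette} there are no other irreducible twists, unless $G$ is locally isomorphic to $\mathrm{SO}(n,1)$ or $\mathrm{SU}(n,1)$. On the other hand, no non-unitary character is standard. For a standard twist, (\ref{unitary}) survives with $F\otimes\pi$ in place of $\pi$.

Our main result, Theorem \ref{main}, concerns all other twists. Let $\chi_1,\chi_2$ be twists of lattices $\Gamma_1,\Gamma_2$, and suppose that one of them has no standard composition factor. Then every bounded intertwining operator is a finite sum of left translations, and
\begin{equation}\label{mackey}
 \Hom_G\bigl(L^2(\Gamma_1\bs G,\chi_1),L^2(\Gamma_2\bs G,\chi_2)\bigr)
 \cong\bigoplus_{\Gamma_2h\Gamma_1}\Hom_{\Gamma_2\cap h\Gamma_1h^{-1}}({}^h\chi_1,\chi_2).
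\end{equation}
Here ${}^h\chi_1(\gamma)=\chi_1(h^{-1}\gamma h)$, and the sum runs over the double cosets for which $h\Gamma_1h^{-1}$ is commensurable with $\Gamma_2$. Only finitely many terms are non-zero. This is Mackey's formula, as one knows it for finite groups. We draw the following consequences.
\begin{itemize}
\item For an arbitrary twist, a decomposition into irreducibles as in (\ref{unitary}) exists if and only if $\chi$ is unitarizable (Theorem \ref{decomp}).
\item If $\chi$ is irreducible and not standard, no non-zero subrepresentation of finite length has an invariant closed complement (Theorem \ref{decomp}).
\item In that case $L^2(\Gamma\bs G,\chi)$ is a \emph{finite} sum of representations with scalar commutant. It determines $\Gamma$ up to conjugation and commensurability, and $\chi$ up to induction. So Gelfand's question has a positive answer, up to Sunada's construction (Theorem \ref{rigid}).
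\end{itemize}
For example, let $\Gamma$ be a maximal lattice and $\chi$ a non-unitary character, however close to $1$. Then every bounded operator on $L^2(\Gamma\bs G,\chi)$ which commutes with $G$ is a scalar. Two such representations are isomorphic only if the pairs $(\Gamma,\chi)$ are conjugate.

The proof starts from the remark that an intertwining operator is uniformly bounded with respect to all translates of the $L^2$-norm. In Section \ref{sec-tame} we deduce that it respects Lyapunov subspaces. If its kernel has full support, these subspaces produce a representation of $G$. This step is inspired by Margulis' use of the multiplicative ergodic theorem \cite{margulis}. It reduces the problem to positive characters, whose Lyapunov exponents vanish. These are treated in Section \ref{sec-char}, by analytic continuation from unitary characters. Finally, a theorem of Benoist and Quint \cite{bq} shows that a support which is not full is discrete. A rigidity theorem in the opposite direction, for restrictions of representations to lattices, is due to Bishop and Steger \cite{bs}.

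All our results concern bounded operators. We make no claim about twists for which only the multiplicities in the trace formula agree.

\section{Preliminaries}

Fix a maximal compact subgroup $K$, with Cartan decomposition $\fg=\mathfrak k\oplus\fp$, and put $d=\dim G$. The Killing form and the Cartan involution define a Euclidean norm on $\fg$ and a left-invariant Riemannian metric on $G$. We write $\|g\|$ for the operator norm of $\Ad(g)$, so $\|g^{-1}\|=\|g\|\ge1$. All lattices are uniform and may have torsion. The spaces $K$ and $X=\Gamma\bs G$ carry their invariant probability measures. To \emph{pass to a finite cover} means to replace $G$ by a connected finite covering group, and lattices and twists by their pull-backs.

\begin{defn}
A \emph{metric} for a twist $(\chi,V)$ is a smooth family of Hermitian norms $|\cdot|_x$ on $V$, indexed by $x\in G$, such that $|\chi(\gamma)v|_{\gamma x}=|v|_x$. Any two metrics are uniformly equivalent. We norm $L^2(\Gamma\bs G,\chi)$ by $\|f\|^2=\int_X|f(x)|_x^2\,dx$ and abbreviate this space to $L^2(\chi)$. The right translation $R(g)f(x)=f(xg)$ satisfies
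\begin{equation}\label{translate}
 \|R(g^{-1})f\|^2=\int_X|f(x)|_{xg}^2\,dx .
\end{equation}
An \emph{intertwiner} is a bounded operator which commutes with $G$. A \emph{direct summand} is the range of an idempotent intertwiner. A representation has \emph{finite length} if it is admissible and its $(\fg,K)$-module has finite length.
\end{defn}

The smooth vectors of $L^2(\chi)$ are the smooth functions in it. An intertwiner therefore maps smooth functions to smooth functions, continuously in the $C^\infty$-topology.

\begin{defn}
A twist is \emph{strongly irreducible} if it is irreducible on every subgroup of finite index. An irreducible twist is \emph{standard} if, after passing to a finite cover, it is isomorphic to $F|_\Gamma\otimes\omega$, with $F$ a finite-dimensional representation of $G$ and $\omega$ a unitary twist.
\end{defn}

Every twist has strongly irreducible composition factors on some subgroup of finite index: take a subgroup on which its length is maximal. We also recall Borel's density theorem \cite{zimmer}. It says that $\Ad(\Gamma)$ is Zariski dense in $\Ad(G)$, and that a $\Gamma$-invariant subspace of a finite-dimensional representation of $G$ is $G$-invariant.

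\begin{lemma}\label{standard}
Let $\chi$ be irreducible and let $\Gamma'\subset\Gamma$ have finite index. If $\chi|_{\Gamma'}$ has a standard composition factor, then $\chi$ is standard.
\end{lemma}

\begin{proof}
We first show that $F\otimes\omega$ is irreducible if $F$ and $\omega$ are. It is semisimple, as a tensor product of semisimple representations in characteristic zero. Its commutant is isomorphic to $\Hom_\Gamma(\End\omega,\End F)$. The image of a map in this space is $\Gamma$-invariant, hence $G$-invariant. On this image $\Gamma$, and so $G$, acts boundedly. Thus $G$ acts trivially on it, and it consists of scalars. So the commutant is one-dimensional.

Now $\chi|_{\Gamma'}$ is semisimple, so on a finite cover it contains some $F\otimes\omega$. By Frobenius reciprocity, $\chi$ is a constituent of $F\otimes\Ind_{\Gamma'}^\Gamma\omega=\bigoplus_jF\otimes\omega_j$, with irreducible unitary $\omega_j$. Hence $\chi\cong F\otimes\omega_j$ for some $j$.
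\end{proof}

\begin{theorem}\label{bq}\emph{\cite[Corollaire 1.2]{bq}}
Let $\Gamma_1\subset G$ be a lattice and $\Gamma_2\subset G$ a Zariski dense subgroup. Every closed $\Gamma_2$-invariant subset of $G/\Gamma_1$ is finite or equal to $G/\Gamma_1$.
\end{theorem}

\section{The support of tame operators}\label{sec-tame}

Let $(\chi_i,V_i)$ be twists of lattices $\Gamma_i$, $i=1,2$, and put $X_i=\Gamma_i\bs G$. Besides the metrics we fix an inner product on each $V_i$. It defines the Hilbert spaces $L^2(O,V_i)$ for open sets $O\subset G$.

\begin{defn}
Let $O_1,O_2\subset G$ be open and relatively compact. A linear map $T:L^2(O_1,V_1)\to L^2(O_2,V_2)$ is \emph{tame} if there is a constant $C$ with
\begin{equation}\label{tame}
 \int_{O_2}|Tf(x)|_{xg}^2\,dx\le C\int_{O_1}|f(y)|_{yg}^2\,dy\qquad\text{for all $f$ and all $g\in G$.}
\end{equation}
Let $\Sigma=\Sigma(\chi_1,\chi_2)$ be the set of $h\in G$ such that a non-zero tame operator exists for all neighbourhoods $O_1$ of $e$ and $O_2$ of $h$.
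\end{defn}

The compression of a tame operator to smaller open sets is tame. By (\ref{translate}), so is the compression of an intertwiner to sets $O_i$ which inject into $X_i$. The set $\Sigma$ does not change if we restrict the twists to subgroups of finite index. On a finite cover it is replaced by its preimage.

\begin{lemma}\label{sigma}
\begin{enumerate}
\item The set $\Sigma$ is closed and $\Gamma_2\Sigma\Gamma_1=\Sigma$. If $xy^{-1}\notin\Sigma$, there are neighbourhoods $O_1$ of $y$ and $O_2$ of $x$ on which all tame operators vanish.
\item $\Sigma(\chi_1,\chi_2)$ lies in the union of the sets $\Sigma(\sigma_1,\sigma_2)$, where $\sigma_i$ runs through the composition factors of $\chi_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Right translation carries the tame operators on $(O_1,O_2)$ to those on $(O_1g,O_2g)$. Left translation by $\gamma_i\in\Gamma_i$, combined with $\chi_i(\gamma_i)$, carries them to those on $(\gamma_1O_1,\gamma_2O_2)$. The complement of $\Sigma$ is open by definition. This proves the first part.

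Let $T\ne0$ be tame and let $W_i\subset V_i$ be invariant subspaces. The composition of $T$ with $V_2\to V_2/W_2$ is tame. If it vanishes, then $T$ is tame with values in $W_2$. Likewise the restriction of $T$ to $L^2(O_1,W_1)$ is tame. If it vanishes, then $T$ factors through $L^2(O_1,V_1/W_1)$. The factored operator is tame, because for each $g$ a function with values in $V_1/W_1$ has a lift with the same norm $|\cdot|_{yg}$. The second part follows by induction on the lengths.
\end{proof}

We use the multiplicative ergodic theorem in the following form. The exponents are constant since, by Moore's theorem \cite{zimmer}, $a$ acts ergodically on $X$.

\begin{theorem}\emph{(Oseledets, see \cite{ruelle})}
Let $(\chi,V)$ be a twist, $0\ne H\in\fp$ and $a=\exp H$. There are finitely many real numbers $\lambda$, the \emph{exponents}, and for almost all $x\in G$ a decomposition $V=\bigoplus_\lambda V^\lambda(x)$, measurable in $x$, such that
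\[
 \lim_{n\to\pm\infty}\frac1n\log|v|_{xa^n}=\lambda\qquad\text{for }0\ne v\in V^\lambda(x).
\]
We have $V^\lambda(\gamma x)=\chi(\gamma)V^\lambda(x)$. The exponents are also the growth rates of the singular values of the identity map $(V,|\cdot|_x)\to(V,|\cdot|_{xa^n})$.
\end{theorem}

We put $V^\lambda(x)=0$ if $\lambda$ is not an exponent. Let $L(x)\in\End V$ act on $V^\lambda(x)$ as the scalar $\lambda$. Then $L(\gamma x)=\chi(\gamma)L(x)\chi(\gamma)^{-1}$.

\begin{lemma}\label{lyap}
Let $T$ be tame and $g\in G$. If $f(y)\in V_1^\lambda(yg)$ almost everywhere, then $Tf(x)\in V_2^\lambda(xg)$ almost everywhere.
\end{lemma}

\begin{proof}
After a right translation we have $g=e$. Let $\eps>0$. Cutting $f$ off on sets which exhaust $O_1$, we may assume that $|f(y)|_{ya^n}\le Ce^{\lambda n+\eps|n|}$ for all $y$ and all $n\in\mathbb Z$. By (\ref{tame}),
\[
 \int_{O_2}\sum_{n\in\mathbb Z}e^{-2\lambda n-4\eps|n|}\,|Tf(x)|^2_{xa^n}\,dx<\infty .
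\]
So the sum is finite almost everywhere, and $Tf(x)$ has components only in those $V_2^{\lambda'}(x)$ with $|\lambda'-\lambda|\le2\eps$. Now take $\eps$ small.
\end{proof}

\begin{propo}\label{pointwise}
For every $h\in\Sigma$ there is a non-zero $A\in\Hom(V_1,V_2)$ such that $A\,L_1(g)=L_2(hg)\,A$ for almost all $g\in G$.
\end{propo}

\begin{proof}
Let $\lambda$ run through the exponents of $\chi_1$. Let $p_\lambda(g)$ and $q_\lambda(g)$ be the orthogonal projections onto $V_1^\lambda(g)$ and $V_2^\lambda(g)^\perp$, for the fixed inner products. Choose a probability measure $\nu$ on $G$ with positive continuous density and put
\[
 M(A)=\sum_\lambda\int_Gq_\lambda(hg)\,A\,p_\lambda(g)\,d\nu(g).
\]
Then $\operatorname{tr}(A^*M(A))=\sum_\lambda\int\|q_\lambda(hg)Ap_\lambda(g)\|_{HS}^2\,d\nu(g)$. So any non-zero element of the kernel of $M$ has the required property.

Assume that $M$ is invertible. We view an operator $T:L^2(O_1,V_1)\to L^2(O_2,V_2)$ as a matrix of scalar operators and let $M$ act on this matrix. Then $\|T\|\le C\|M(T)\|$, with $C$ independent of the $O_i$. If $T$ is tame, Lemma \ref{lyap} gives $\langle Tp_\lambda(\cdot\,g)f,q_\lambda(\cdot\,g)f'\rangle=0$ for all $f,f'$ and $g$. We subtract this from $\langle Tp_\lambda(g)f,q_\lambda(hg)f'\rangle$, integrate, and use the Cauchy--Schwarz inequality. The result is
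\[
 \|M(T)\|\le\|T\|\sum_\lambda\Bigl(\sup_{y\in O_1}\|p_\lambda(y\,\cdot)-p_\lambda\|_{L^2(\nu)}+\sup_{x\in O_2}\|q_\lambda(x\,\cdot)-q_\lambda(h\,\cdot)\|_{L^2(\nu)}\Bigr).
\]
The projections are bounded and translation is continuous in $L^2_{\mathrm{loc}}(G)$. So the sum tends to $0$ as $O_1$ and $O_2$ shrink to $e$ and $h$. This forces $T=0$, contrary to $h\in\Sigma$.
\end{proof}

\begin{propo}\label{factor}
Let $\chi_1,\chi_2$ be strongly irreducible with $\Sigma(\chi_1,\chi_2)=G$. Suppose that, for some $H$, one of them has more than one exponent. Then on a finite cover $\chi_i\cong F\otimes\chi_i'$, where $F$ is a representation of $G$ with $\dim F>1$, the $\chi_i'$ are strongly irreducible, and $\Sigma(\chi_1',\chi_2')=G$.
\end{propo}

\begin{proof}
Let $\mathcal A_i\subset\End V_i$ be the smallest unital subalgebra which contains $L_i(g)$ for almost all $g$. It is normalized by $\chi_i(\Gamma_i)$. Its radical maps $V_i$ onto a proper $\Gamma_i$-invariant subspace, and so is zero. The isotypic components of the $\mathcal A_i$-module $V_i$ are permuted by $\Gamma_i$, so there is only one. Hence
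\[
 V_i=S_i\otimes W_i,\qquad\mathcal A_i=\End(S_i)\otimes1,\qquad L_i(g)=\ell_i(g)\otimes1 .
\]
Taking a matrix entry in Proposition \ref{pointwise}, we get for every $h\in G$ a non-zero $A_h:S_1\to S_2$ with $A_h\ell_1(g)=\ell_2(hg)A_h$ almost everywhere. Its kernel and image are invariant under $\End S_1$ and $\End S_2$. So $A_h$ is invertible, and it is unique up to a scalar.

We identify $S_1=S_2=S$ by $A_e$, so that $\ell_1=\ell_2=\ell$. By assumption $\dim S>1$. Now
\[
 \ell(hg)=A_h\ell(g)A_h^{-1}\qquad\text{for every $h$ and almost all $g$,}
\]
and $h\mapsto A_h$ is a homomorphism $G\to\PGL(S)$. Translation is continuous for local convergence in measure. So conjugation by $A_h$ depends continuously on $h$ on the span of the essential values of $\ell$. This span generates $\End S$, so the homomorphism is continuous. On a finite cover it lifts to a representation $F:G\to\GL(S)$.

The function $F(g)^{-1}\ell(g)F(g)$ is left-invariant, so it equals a constant $\ell_0$ almost everywhere. For $\gamma\in\Gamma_i$, the operators $\chi_i(\gamma)$ and $F(\gamma)\otimes1$ induce the same automorphism of $\mathcal A_i$. Thus $\chi_i=F\otimes\chi_i'$ for a twist $\chi_i'$ on $W_i$, which is necessarily strongly irreducible.

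We use the metrics $|s\otimes w|_x=|F(x)^{-1}s|\,|w|_x$. Let $T$ be tame. By Lemma \ref{lyap} it intertwines the multiplications by $F(\cdot\,g)\ell_0F(\cdot\,g)^{-1}\otimes1$, for every $g$. Hence $(F(\cdot)^{-1}\otimes1)\,T\,(F(\cdot)\otimes1)$ commutes with all the constant operators $F(g)\ell_0F(g)^{-1}\otimes1$. These generate $\End(S)\otimes1$, so the operator has the form $1\otimes T'$. Apply (\ref{tame}) to $F(\cdot)s\otimes f$ and cancel $|F(g)^{-1}s|^2$. This shows that $T'$ is tame, whence $\Sigma(\chi_1',\chi_2')=G$.
\end{proof}

The next proposition is a version of Furstenberg's theorem on the positivity of exponents \cite{furstenberg}. We include the usual spectral radius argument, compare \cite[Chapter V]{margulis}.

\begin{propo}\label{furst}
Let $\chi$ be strongly irreducible, with a single exponent for every $H$. Then $\chi=\psi\otimes\omega$, with a character $\psi:\Gamma\to\mathbb R_{>0}$ and a unitarizable twist $\omega$.
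\end{propo}

\begin{proof}
Put $n=\dim V$, $\psi=|\det\chi|^{1/n}$ and $\omega=\psi^{-1}\chi$. Rescale each $|\cdot|_x$ so that its unit ball has Lebesgue measure one. This gives a metric for $\omega$. Put
\begin{equation}\label{distortion}
 N(x,g)=\max_{v\ne0}\frac{|v|_{xg}}{|v|_x},
\end{equation}
and $\Theta(g)=\int_X\log N(x,g)\,dx$. The function $\Theta$ is non-negative, continuous and subadditive. By assumption $\Theta(\exp tH)=o(t)$ for every $H\in\fp$. The decomposition $G=KAK$ now gives $\Theta(g)=o(\log\|g\|)$.

Let $\pi$ be the unitary representation of $G$ on $L^2(\Gamma\bs(G\times V))$, where $\Gamma$ acts on $V$ by $\omega$. Let $u$ be the indicator function of $\{(x,v):|v|_x\le1\}$. Jensen's inequality gives
\[
 \langle\pi(g)u,u\rangle\ge\int_XN(x,g)^{-2n}\,dx\ge e^{-2n\Theta(g)} .
\]
Let $\mu$ be a symmetric probability measure on $G$ with continuous compactly supported density. Then $\langle\pi(\mu)^mu,u\rangle\ge e^{-o(m)}$, so $\|\pi(\mu)\|=1$. Hence there are unit vectors $u_j$ with $\|\pi(g)u_j-u_j\|\to0$ for $\mu*\mu$-almost all $g$. Push the densities $|u_j|^2$ forward to the compact space $\Gamma\bs(G\times\mathbb P(V))$ and take a weak limit. Its stabilizer has positive Haar measure, so it is all of $G$. The limit thus comes from a $\Gamma$-invariant probability measure on $\mathbb P(V)$.

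If $\omega(\Gamma)$ were unbounded, this measure would be carried by two proper projective subspaces \cite[Lemma 3.2.1]{zimmer}. Among the subspaces of least dimension with positive mass, finitely many have the largest mass. They are permuted by $\Gamma$, contrary to strong irreducibility.
\end{proof}

\section{The case of a character}\label{sec-char}

The aim of this section is the following statement.

\begin{propo}\label{character}
Let $\psi_i:\Gamma_i\to\mathbb R_{>0}$ be characters, not both trivial. Then $\Sigma(\psi_1,\psi_2)\ne G$.
\end{propo}

We need some preparation. Fix a symmetric, $K$-bi-invariant probability measure $\mu$ on $G$, with a smooth compactly supported density which is positive at $e$.

A metric for a positive character $\psi$ has the form $e^{-b(x)}|\cdot|$, where $b(\gamma x)=\log\psi(\gamma)+b(x)$. Put
\[
 B_g(x)=b(xg)-b(x).
\]
This is a smooth function on $X$ with $|B_g|\le C(1+\log\|g\|)$. Its derivatives of order $l\ge1$ are $O(\|g\|^l)$. The map $g\mapsto\int_XB_g$ is a continuous homomorphism $G\to\mathbb R$, so it is zero. The operator $R(\mu)$ on $L^2(X)$ is self-adjoint and smoothing, and it fixes only the constants. So there is a smooth real function $f$ on $X$ with $f-R(\mu)f=\int B_g\,d\mu(g)$. Replacing $b$ by $b+f$, we achieve
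\begin{equation}\label{harmonic}
 \int_GB_g(x)\,d\mu(g)=0\qquad\text{for all }x .
\end{equation}

We do this for both characters and write $b_i$ and $B_{i,g}$. After replacing $T$ by $e^{-b_2}Te^{b_1}$, condition (\ref{tame}) reads
\begin{equation}\label{weighted}
 \sup_{g\in G}\bigl\|e^{-B_{2,g}}\,T\,e^{B_{1,g}}\bigr\|<\infty .
\end{equation}
Taking adjoints replaces $(\psi_1,\psi_2)$ by $(\psi_2^{-1},\psi_1^{-1})$ and $\Sigma$ by $\Sigma^{-1}$. So we assume from now on that $\psi_1\ne1$.

We first show that the weights in (\ref{weighted}) separate points at an exponential rate. Let $G$ act diagonally on $Y=X_2\times X_1$. For $p=(x,y)\in Y$ put
\[
 \beta(p,g)=B_{1,g}(y)-B_{2,g}(x).
\]
Then $\beta(p,gg')=\beta(p,g)+\beta(pg,g')$. The drift estimate in the next proof is of the kind used by Eskin and Margulis \cite{em}.

\begin{lemma}\label{separation}
There are a set $Q\subset Y$ with non-empty interior and $c_0>0$ with the following property. For all $p\in Q$ and $t\ge0$ there is $g\in G$ with $\|g\|\le e^t$ and $\beta(p,g)\ge c_0t-1$.
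\end{lemma}

\begin{proof}
The set $Z=\{p:\beta(p,\cdot)\equiv0\}$ is closed and $G$-invariant. If $Z=Y$, then every $B_{1,g}$ is constant, hence zero, and $\psi_1=1$. So $Z\ne Y$. By Theorem \ref{bq}, $Z$ is the image of $\{(x,y):xy^{-1}\in\Delta\}$ for a closed discrete set $\Delta\subset G$, possibly empty. Hence, for small $\rho_0$, the map $(z,v)\mapsto z\cdot(\exp v,e)$ identifies $Z\times\{v\in\fg:|v|<\rho_0\}$ with a neighbourhood of $Z$. Choose $\rho_1>0$ with $\rho_1\|g\|<\rho_0$ on the support of $\mu$. Let $U$ be the image of $Z\times\{|v|\le\rho_1\}$, and let $Q$ be the closure of $Y\setminus U$. It is compact and disjoint from $Z$.

There is $c>0$ such that
\begin{equation}\label{drift}
 \int_G\log|\Ad(g)v|\,d\mu(g)\ge\log|v|+c\qquad\text{for all }v\ne0 .
\end{equation}
Indeed, let $|v|=1$ and write $g=k\exp W$ with $W\in\fp$. By Jensen's inequality $\log|\Ad(g)v|\ge\langle\ad(W)v,v\rangle$, with equality only if $v$ is an eigenvector of $\ad W$. The law of $W$ is $\Ad(K)$-invariant, so $W$ has mean zero. Equality cannot hold for an open set of $W$, since $\fp$ generates the simple algebra $\fg$. Compactness of the unit sphere gives (\ref{drift}).

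Fix $p\in Y\setminus Z$. Let $g_1,g_2,\dots$ be independent with law $\mu$, and put
\[
 p_n=pg_1\cdots g_n,\qquad M_n=\beta(p,g_1\cdots g_n).
\]
By (\ref{harmonic}), $M_n$ is a martingale with bounded increments. When $p_n\in U$, the next step replaces its coordinate $v\ne0$ by $\Ad(g_{n+1}^{-1})v$. By (\ref{drift}) and optional stopping, the expected time to leave $U$ is at most $c^{-1}\log(\rho_0/|v|)$. In particular $p_n$ almost surely visits $Q$ infinitely often.

We claim that there is $g$ with $\beta(p,g)>1$ and $pg\notin U$. Suppose not, and let $\tau$ be the first time $\ge n$ with $p_\tau\notin U$. Then $M_n=\E(M_\tau\mid g_1,\dots,g_n)\le1$. So $M_n$ converges almost surely. On the other hand $\beta(q,\cdot)\not\equiv0$ for $q\in Q$. By compactness there are $m_0$ and $\delta>0$ such that for each $q\in Q$ some $m\le m_0$ satisfies $\mu^{*m}\{g:|\beta(q,g)|>\delta\}>\delta$. By the conditional Borel--Cantelli lemma, $M_n$ almost surely does not converge. This proves the claim.

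The two conditions of the claim are open in $p$. So there is a finite set $D\subset G$ such that each $p\in Q$ admits $g\in D$ with $\beta(p,g)>1$ and $pg\in Q$. The lemma follows by iteration.
\end{proof}

Next we show that suitable random products of the functions $e^{i\eta B_{1,g}}$ behave like white noise. Until the proof of Proposition \ref{character} we drop the index $1$. We rely on two known results.

\begin{theorem}\label{mixing}\emph{\cite[Theorem 3.4]{km99}}
Let $\Pi$ be a family of unitary representations of $G$ which is isolated from the trivial representation. There are $C,c>0$ and $l\in\mathbb N$ such that
\[
 |\langle\pi(g)u,u'\rangle|\le C\|g\|^{-c}\,\|u\|_{(l)}\|u'\|_{(l)}
\]
for all $\pi\in\Pi$, $g\in G$ and smooth vectors $u,u'$. Here $\|\cdot\|_{(l)}$ is the Sobolev norm of order $l$.
\end{theorem}

\begin{theorem}\label{good}\emph{(\cite[Proposition 3.4]{km98} and compactness)}
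For a finite-dimensional space of real-analytic functions on $K$ there are $C,\alpha>0$ with the following property. For every $f\ne0$ in this space and every $\delta>0$, the set $\{|f|\le\delta\sup|f|\}$ has measure at most $C\delta^\alpha$.
\end{theorem}

Fix a compact interval $I\subset\mathbb R$ of positive length such that $\psi^{i\eta}\ne1$ for $\eta\in I$. On $L^2(\psi^{i\eta})$ the operator $R(\mu)$ is compact and there is no invariant vector, so its norm is less than one. This norm is continuous in $\eta$. The norm is also less than one on the orthogonal complement of the constants in $L^2(X)$. So Theorem \ref{mixing} applies to all these representations at once. For the vector $e^{i\eta b}\in L^2(\psi^{i\eta})$ it gives
\begin{equation}\label{mean}
 \Bigl|\int_Xe^{i\eta B_u(x)}\,dx\Bigr|\le C\|u\|^{-c},\qquad u\in G,\ \eta\in I .
\end{equation}

Fix $H\in\fp$ with $\|\ad H\|=1$ and put $a_t=\exp tH$, so that $\|a_t\|=e^{|t|}$. Let $P$ be the orthogonal projection onto the $(-1)$-eigenspace of $\ad H$. This eigenspace is stable under $AN$ for a suitable Iwasawa decomposition $G=KAN$. Its $K$-translates therefore span an ideal, which is $\fg$. So $k\mapsto|P\Ad(k)v|^2$ is not identically zero for any $v\ne0$. Since $|\Ad(a_{-t})w|\ge e^t|Pw|$, Theorem \ref{good} yields $C,\alpha>0$ with
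\begin{equation}\label{sublevel}
 \operatorname{vol}\{k\in K:|\Ad(a_{-t}k)v|\le\delta e^t|v|\}\le C\delta^\alpha\qquad(v\ne0,\ \delta>0).
\end{equation}

In what follows $t$ is large and $\eps>0$ is small. The constants $C,c>0$ may depend on $\eps$, but not on $t$ or on $\eta\in I$. Put
\[
 \kappa_t(x,x')=\int_Ke^{i\eta(B_{ka_t}(x')-B_{ka_t}(x))}\,dk .
\]

\begin{lemma}\label{onescale}
Let $\eps$ be small enough. Outside a set of $x\in X$ of measure at most $Ce^{-\eps t}$, which depends on $t$ and $\eta$, we have
\[
 |\kappa_t(x,x\exp v)|\le Ce^{-ct}\qquad\text{for all $v$ with }e^{-(1-\eps)t}\le|v|\le e^{-(1-2\eps)t}.
\]
\end{lemma}

\begin{proof}
First fix $v$ in this annulus. Put $w(k)=\Ad(a_{-t}k^{-1})v$, $u(k)=\exp w(k)$ and $\Psi_k=e^{i\eta B_{u(k)}}$. We have
\[
 B_{ka_t}(x\exp v)-B_{ka_t}(x)=B_{u(k)}(xka_t)-B_{\exp v}(x).
\]
Hence $|\kappa_t(x,x\exp v)|=|\theta(x)|$, where $\theta(x)=\int_K\Psi_k(xka_t)\,dk$.

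The eigenvalues of $\ad w(k)$ are those of $\ad v$, so they have modulus at most one. By Hermite interpolation, each of $\ad w(k)$ and $\Ad u(k)$ is a polynomial of degree less than $d$ in the other, with bounded coefficients. Thus
\[
 C^{-1}|w(k)|^{1/d}\le\|u(k)\|\le C(1+|w(k)|)^d\le Ce^{2\eps dt}.
\]
By (\ref{sublevel}) we have $|w(k)|\ge e^{\eps t/2}$ outside a set of $k$ of measure $Ce^{-\alpha\eps t/2}$. So (\ref{mean}) gives $|\int_X\theta|\le Ce^{-ct}$.

For the variance of $\theta$ we apply Theorem \ref{mixing} to the functions $\Psi_k-\int\Psi_k$, whose Sobolev norms are at most $Ce^{2\eps dlt}$. With the exponent $c$ of that theorem we get
\[
 \Bigl\|\theta-\int_X\theta\Bigr\|_{L^2(X)}^2\le Ce^{4\eps dlt}\int_K\|a_{-t}ka_t\|^{-c}\,dk .
\]
Now $\|a_{-t}ka_t\|\ge|\Ad(a_{-t}k)H|/|H|$. By (\ref{sublevel}) with $\delta=e^{-t/2}$, the last integral is at most $Ce^{-c_1t}$, where $c_1>0$ does not depend on $\eps$.

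Finally let $v$ run through a net of the annulus with mesh $e^{-(1+\eps)t}$ and at most $Ce^{3\eps dt}$ points. By Chebyshev's inequality, $|\theta(x)-\int\theta|\le e^{-\eps t}$ holds for all these $v$ outside a set of $x$ of measure
\[
 Ce^{(3d+2+4dl)\eps t-c_1t}\le Ce^{-\eps t},
\]
if $\eps$ is small. Since $\kappa_t(x,\cdot)$ has Lipschitz constant $O(e^t)$, the bound extends from the net to the annulus.
\end{proof}

\begin{lemma}\label{noise}
Let $\eps$ be small enough. There are $J\in\mathbb N$ and $s_1,\dots,s_J\in(0,1]$ with the following property. Let $k_1,\dots,k_J$ be independent and uniformly distributed in $K$, and put
\[
 \varphi=\exp\Bigl(i\eta\sum_{j=1}^JB_{k_ja_{s_jt}}\Bigr).
\]
For each $t$ and $\eta\in I$ there is a non-random set $X'\subset X$, whose complement has measure at most $Ce^{-ct}$, such that
\[
 \E\,\Bigl|\int_{X'}\varphi f\,dx\Bigr|^2\le Ce^{-(1-2\eps)dt}\,\|f\|^2\qquad\text{for all }f\in L^2(X).
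\]
\end{lemma}

\begin{proof}
Put $q=(1-2\eps)/(1-\eps)$ and choose $m$ with $q^m\le\eps$. The annuli of Lemma \ref{onescale} for the times $t,qt,\dots,q^mt$ cover the range $e^{-(1-\eps)t}\le|v|\le e^{-\eps t}$. Let $X'$ be the complement of the $m+1$ exceptional sets. Let the list $s_1,\dots,s_J$ contain each of $1,q,\dots,q^m$ exactly $n$ times. The covariance of $\varphi$ is
\[
 \kappa(x,x')=\E\,\varphi(x')\overline{\varphi(x)}=\prod_{j=0}^m\kappa_{q^jt}(x,x')^n .
\]
Every factor has modulus at most one. So for $n$ large, depending only on $\eps$, we have $|\kappa(x,x\exp v)|\le Ce^{-dt}$ for $x\in X'$ and $v$ in the above range.

Partition $X$ into at most $Ce^{\eps dt}$ pieces, such that any two points of one piece differ by some $\exp v$ with $|v|\le e^{-\eps t}$. For $x\in X'$, the integral of $|\kappa(x,\cdot)|$ over the piece containing $x$ is at most $Ce^{-(1-\eps)dt}$. By the Schur test, the asserted inequality holds with this constant for $f$ supported in one piece. For general $f$ the Cauchy--Schwarz inequality costs the number of pieces.
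\end{proof}

\begin{proof}[Proof of Proposition \ref{character}]
Let $Q$ and $c_0$ be as in Lemma \ref{separation}. Choose small coordinate cubes $O_i\subset G$ which inject into $X_i$, such that $O_2\times O_1$ projects into $Q$. Let $T:L^2(O_1)\to L^2(O_2)$ satisfy (\ref{weighted}) and let $f_i\in C_c^\infty(O_i)$. It suffices to show that $\langle Tf_1,f_2\rangle=0$.

Fix $\eps<c_0/(6d)$ such that Lemma \ref{noise} holds. With independent uniform $k_j,k_j'\in K$ put
\[
 S_i=\sum_{j=1}^J\bigl(B_{i,k_ja_{s_jt}}+B_{i,k_j'a_{s_jt}}\bigr),\qquad
 \Phi_t(z)=\E\,\bigl\langle e^{-zS_2}\,T\,e^{zS_1}f_1,f_2\bigr\rangle .
\]
The function $\Phi_t$ is entire. By the three lines theorem, $\log\|e^{-u_2}Te^{u_1}\|$ is a convex function of the pair $(u_1,u_2)$ of bounded real functions. Since $B_{i,e}=0$, condition (\ref{weighted}) gives a constant $C_0$, independent of $t$, with
\begin{equation}\label{strip}
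 |\Phi_t(z)|\le C_0\qquad\text{for }0\le\operatorname{Re}z\le\tfrac1{2J}.
\end{equation}

We claim that
\begin{equation}\label{small}
 |\Phi_t(i\eta)|\le Ce^{-c_2t}\qquad\text{for }\eta\in I,
\end{equation}
with some $c_2>0$. Write $e^{i\eta S_i}=\varphi_i\varphi_i'$, where $\varphi_i$ collects the terms with $k_j$ and $\varphi_i'$ those with $k_j'$. Then
\[
 \Phi_t(i\eta)=\E\,\langle T(\varphi_1\varphi_1'f_1),\varphi_2\varphi_2'f_2\rangle .
\]
Divide $O_i$ into cubes of side $r\asymp e^{-(1+\eps)t}$, and let $\Pi_i$ be the operator which averages over these cubes. The functions $\varphi_i\varphi_i'f_i$ have Lipschitz constant $O(e^t)$. So we may replace $T$ by $\Pi_2T\Pi_1$, with an error $O(e^{-\eps t})$. With a further error $O(e^{-ct})$ we may replace $f_1$ by $1_{X'}f_1$, where $X'\subset X_1$ is the set of Lemma \ref{noise}.

Let $D_i\subset O_i$ be two of the small cubes. Apply Lemma \ref{separation} to a point of $D_2\times D_1$. For the resulting $g$, the function $B_{i,g}$ varies by $O(1)$ on $D_i$. So (\ref{weighted}) gives
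\[
 |\langle T1_{D_1},1_{D_2}\rangle|\le C\,\|e^{-B_{1,g}}1_{D_1}\|\,\|e^{B_{2,g}}1_{D_2}\|\le Ce^{-c_0t}r^d .
\]
Hence the integral kernel of $\Pi_2T\Pi_1$ is bounded by $Ce^{-c_0t}r^{-d}$.

Put $\xi(x,y)=\E\,\overline{\varphi_2(x)}\varphi_1(y)$. Lemma \ref{noise} bounds the norm of the map $f\mapsto\int_{X'}\varphi_1f$ from $L^2(X')$ to the square integrable random variables. Apply the transpose of this map to the random variable $\overline{\varphi_2(x)}$, which has modulus one. This gives, for every $x$,
\[
 \int_{X'}|\xi(x,y)|^2\,dy\le Ce^{-(1-2\eps)dt}.
\]
By independence, the expectation in $\Phi_t(i\eta)$ multiplies the kernel by $\xi(x,y)^2$. Therefore
\[
 |\Phi_t(i\eta)|\le Ce^{-ct}+Ce^{-c_0t}\,e^{(1+\eps)dt}\,e^{-(1-2\eps)dt}\le Ce^{-ct}+Ce^{-c_0t/2},
\]
which proves (\ref{small}).

Now fix $M>0$. In the strip of (\ref{strip}), the harmonic measure of the segment $iI$, seen from the point $M/t$, is at least $c_3M/t$ for large $t$. Here $c_3>0$ does not depend on $M$. The two constants theorem and (\ref{small}) give
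\[
 \limsup_{t\to\infty}|\Phi_t(M/t)|\le C_0\,e^{-c_2c_3M}.
\]
On the other hand $B_{i,ka_t}(x)=B_{i,k}(x)+B_{i,a_t}(xk)$, and $B_{i,a_t}/t\to0$ in $L^2(X_i)$ by the ergodic theorem. So the uniformly bounded functions $S_i/t$ tend to $0$ in $L^2(K^{2J}\times X_i)$. It follows that $\Phi_t(M/t)\to\langle Tf_1,f_2\rangle$. As $M$ is arbitrary, this limit is zero.
\end{proof}

\section{The intertwining operators}

\begin{defn}
Let $A:G\to\Hom(V_1,V_2)$ be supported on finitely many cosets $h\Gamma_1$, and let $A(\gamma_2h\gamma_1)=\chi_2(\gamma_2)A(h)\chi_1(\gamma_1)$ for $\gamma_i\in\Gamma_i$. Then
\[
 T_Af(x)=\sum_{h\in G/\Gamma_1}A(h)f(h^{-1}x)
\]
is an intertwiner $L^2(\chi_1)\to L^2(\chi_2)$. We call it a \emph{Hecke operator}.
\end{defn}

The operator $T_A$ determines $A$. A double coset $\Gamma_2h\Gamma_1$ consists of finitely many cosets exactly if $h\Gamma_1h^{-1}$ and $\Gamma_2$ are commensurable. So the Hecke operators form the right-hand side of (\ref{mackey}).

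\begin{theorem}\label{main}
Let $\chi_1,\chi_2$ be twists of lattices $\Gamma_1,\Gamma_2\subset G$, and suppose that at least one of them has no standard composition factor. Then $\Sigma(\chi_1,\chi_2)/\Gamma_1$ is finite, and every intertwiner $L^2(\Gamma_1\bs G,\chi_1)\to L^2(\Gamma_2\bs G,\chi_2)$ is a Hecke operator $T_A$ with $A$ supported in $\Sigma(\chi_1,\chi_2)$. In particular \emph{(\ref{mackey})} holds, and both sides are finite-dimensional.
\end{theorem}

\begin{proof}
Choose subgroups $\Gamma_i'\subset\Gamma_i$ of finite index on which all composition factors $\sigma_i$ of $\chi_i$ are strongly irreducible. By Lemma \ref{standard}, in each pair $(\sigma_1,\sigma_2)$ at least one member is not standard.

Suppose that $\Sigma(\sigma_1,\sigma_2)=G$. Apply Proposition \ref{factor} as often as possible, and then Proposition \ref{furst}. On a finite cover we obtain $\sigma_i\cong F\otimes\psi_i\otimes\omega_i$, with $\Sigma(\psi_1\otimes\omega_1,\psi_2\otimes\omega_2)=G$. The matrix entries of a tame operator for this pair are tame for $(\psi_1,\psi_2)$. By Proposition \ref{character} both $\psi_i$ are trivial. So both $\sigma_i$ are standard, a contradiction.

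By Lemma \ref{sigma} and Theorem \ref{bq}, each $\Sigma(\sigma_1,\sigma_2)/\Gamma_1'$ is therefore finite. So is $\Sigma(\chi_1,\chi_2)/\Gamma_1$. Let $h_1,\dots,h_m$ be representatives.

Let $T$ be an intertwiner. The map $f\mapsto Tf(e)$ on smooth functions is a $V_2$-valued distribution on $X_1$. By Lemma \ref{sigma} it is supported in the points $\Gamma_1h_j^{-1}$. Since $Tf(x)=T(R(x)f)(e)$, we get
\[
 Tf(x)=\sum_{j=1}^m(D_jf)(h_j^{-1}x),
\]
where the $D_j$ are right-invariant differential operators with coefficients in $\Hom(V_1,V_2)$. If $f$ is supported near $\Gamma_1h_j^{-1}$ and $x$ is near $e$, only the $j$-th term remains. As $T$ is bounded on $L^2$, the operator $D_j$ has order zero. Put $A(h_j\gamma_1)=D_j\chi_1(\gamma_1)$, and $A=0$ elsewhere. The identity $Tf(\gamma_2)=\chi_2(\gamma_2)Tf(e)$ gives $A(\gamma_2h)=\chi_2(\gamma_2)A(h)$. Hence $T=T_A$.
\end{proof}

The remaining irreducible twists lead back to the unitary theory.

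\begin{propo}\label{stdcase}
Let $\chi_i=F_i\otimes\omega_i$ be standard. Then $L^2(\chi_i)\cong F_i\otimes L^2(\omega_i)$, which is a Hilbert sum of representations of finite length. There is no non-zero intertwiner $L^2(\chi_1)\to L^2(\chi_2)$ unless $F_1\cong F_2$. For $F_1=F_2$, the intertwiners are the operators $1\otimes T'$, where $T':L^2(\omega_1)\to L^2(\omega_2)$ is an intertwiner.
\end{propo}

\begin{proof}
The isomorphism sends $s\otimes f$ to the function $x\mapsto F_i(x)s\otimes f(x)$. By (\ref{unitary}) the space is a Hilbert sum of representations $F_i\otimes\pi$, and these have finite length.

For $H\in\fp$ the operator $F_i(H)$ is diagonalizable with real eigenvalues. The $\lambda$-eigenspace of $F_i(H)\otimes1$ consists of the vectors $u$ with $\sup_{t\in\mathbb R}e^{-\lambda t}\|R(\exp tH)u\|<\infty$. So every intertwiner also intertwines the operators $F_i(H)\otimes1$. Since $\fp$ generates $\fg$, the assertion follows from Schur's lemma.
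\end{proof}

We can now decide when a decomposition exists.

\begin{theorem}\label{decomp}
Let $\chi$ be any twist.
\begin{enumerate}
\item If $\chi$ has no standard composition factor, then $L^2(\Gamma\bs G,\chi)$ has no non-zero direct summand of finite length.
\item The irreducible direct summands of $L^2(\Gamma\bs G,\chi)$ span a dense subspace if and only if $\chi$ is unitarizable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Omega$ be the Casimir element and $p\ne0$ a polynomial. If $T_A\ne0$, then $p(\Omega)T_A=T_Ap(\Omega)\ne0$ on smooth functions. Indeed, $p(\Omega)f$ can take prescribed values at finitely many points of $X_1$. A representation of finite length is annihilated by some $p(\Omega)$. So the first part follows from Theorem \ref{main}.

If $\chi$ is unitarizable, (\ref{unitary}) applies. For the converse, let $\mathcal H$ be an infinite-dimensional irreducible direct summand. We first show that $R$ is uniformly bounded on $\mathcal H$.

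The smooth $\Omega$-finite vectors are dense in $L^2(\chi)$ by \cite{dm}. So $\mathcal H$ contains an eigenvector of $\Omega$, and $\Omega$ acts on $\mathcal H$ by a scalar. A composition series of $\chi$ filters $L^2(\chi)$. Hence the projection onto $\mathcal H$ and the inclusion of $\mathcal H$ induce non-zero intertwiners
\[
 L^2(\sigma_1)\xrightarrow{\ T_1\ }\mathcal H\xrightarrow{\ T_2\ }L^2(\sigma_2)
\]
for some composition factors $\sigma_i$ of $\chi$. By irreducibility $T_1$ has dense range and $T_2$ is injective. So $T_2T_1$ has infinite rank, and $\Omega$ is scalar on its range. By the first paragraph and Theorem \ref{main}, both $\sigma_i$ are standard. By Proposition \ref{stdcase}, $\sigma_i=F\otimes\omega_i$ and $T_2T_1=1\otimes T'$.

Suppose that $F$ is non-trivial. Let $\mathfrak h$ be the ideal of $\fg_{\mathbb C}$ complementary to $\ker F$, with dual bases $Y_j,Y^j$. On $F\otimes L^2(\omega_2)$ the Casimir element acts by
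\[
 F(\Omega)\otimes1+1\otimes\Omega+2\sum_jF(Y_j)\otimes Y^j .
\]
The matrices $1,F(Y_j)$ are linearly independent, so $\mathfrak h$ annihilates the range of $T'$. By unitarity so does $\overline{\mathfrak h}$, and $\mathfrak h+\overline{\mathfrak h}=\fg_{\mathbb C}$. The range then consists of constants, although $T'$ has infinite rank. Hence $F$ is trivial. Choose an irreducible $\pi\subset L^2(\omega_1)$ on which $T_1$ is non-zero. By Schur's lemma $T_2T_1|_\pi$ is a non-zero multiple of an isometry. So $T_1|_\pi$ is an isomorphism onto $\mathcal H$, and $R$ is uniformly bounded on $\mathcal H$.

Now assume that the irreducible summands span a dense subspace. On a finite-dimensional subrepresentation, the kernel of $f\mapsto f(e)$ is $\Gamma$-invariant, hence $G$-invariant, hence zero. So the finite-dimensional summands span a space of dimension at most $\dim V$. The values at $x$ of the smooth functions in the other summands span a $\Gamma$-invariant subspace $V'\subset V$, independent of $x$. Then $L^2(\chi|_{V'})$ has finite codimension, so $V'=V$. By compactness, finitely many of these functions $f_j$ span $V$ at every point. With the notation (\ref{distortion}) for a metric of $\chi$, we get from (\ref{translate})
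\[
 \sup_g\int_XN(x,g)^2\,dx\le C\sup_g\sum_j\|R(g^{-1})f_j\|^2<\infty .
\]

The Hermitian norms on $V$ form a symmetric space of non-positive curvature. In it, the distance between $|\cdot|_x$ and $|\cdot|_{xg}$ is at most $C(N(x,g)+N(xg,g^{-1}))$. The measurable metrics at square integrable distance from a smooth one form a complete CAT(0) space. We have shown that the isometric action of $G$ on it has a bounded orbit. The circumcenter of this orbit is fixed. It is a metric which is almost everywhere constant in $x$, that is, a $\Gamma$-invariant Hermitian norm on $V$.
\end{proof}

It remains to describe the isomorphism classes.

\begin{defn}
Two twists are \emph{virtually isomorphic} if they are isomorphic on a subgroup which has finite index in both lattices. For a strongly irreducible, non-standard twist $\sigma$, let $\Lambda(\sigma)$ be the group of all $h\in G$ such that ${}^h\sigma$ is virtually isomorphic to $\sigma$.
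\end{defn}

\begin{lemma}
$\Lambda(\sigma)$ is a lattice.
\end{lemma}

\begin{proof}
It contains the lattice $\Gamma$ of $\sigma$. Let $A$ be a virtual isomorphism from ${}^h\sigma$ to $\sigma$. The function $x\mapsto\max_{v\ne0}|Av|_x/|v|_{h^{-1}x}$ is invariant under a lattice, hence bounded. So $f\mapsto Af(h^{-1}\,\cdot)$ is tame on every pair $(O,hO)$, and $h\in\Sigma(\sigma,\sigma)$. By Theorem \ref{main}, $\Gamma$ has finite index in $\Lambda(\sigma)$.
\end{proof}

We call a pair $(\Lambda,\tau)$ \emph{reduced} if $\Lambda=\Lambda(\sigma)$ for some $\sigma$ as above, and $\tau$ is an irreducible twist of $\Lambda$ which is virtually isomorphic to a multiple of $\sigma$.

\begin{theorem}\label{rigid}
\begin{enumerate}
\item For a reduced pair $(\Lambda,\tau)$, every intertwiner of $L^2(\Lambda\bs G,\tau)$ with itself is a scalar. Between the representations of two reduced pairs there is no non-zero intertwiner, unless the pairs are conjugate in $G$.
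\item Let $\chi$ be a direct sum of irreducible non-standard twists of $\Gamma$. Then
\[
 L^2(\Gamma\bs G,\chi)\cong\bigoplus_{j=1}^mL^2(\Lambda_j\bs G,\tau_j)
\]
with finitely many reduced pairs, and each $\Lambda_j$ is commensurable with $\Gamma$. The pairs $(\Lambda_j,\tau_j)$, up to order and conjugation, form a complete invariant of this representation.
\item Let $\chi_1,\chi_2$ be strongly irreducible and let $\chi_1$ be non-standard. Then $L^2(\Gamma_1\bs G,\chi_1)$ and $L^2(\Gamma_2\bs G,\chi_2)$ are isomorphic if and only if, after conjugating $(\Gamma_1,\chi_1)$, both $\Gamma_i$ lie in one lattice $\Lambda$ and
\[
 \Ind_{\Gamma_1}^\Lambda\chi_1\cong\Ind_{\Gamma_2}^\Lambda\chi_2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tau_i$ be a twist of $\Lambda_i=\Lambda(\sigma_i)$ which is virtually a multiple of $\sigma_i$. By Theorem \ref{main}, every intertwiner $L^2(\tau_1)\to L^2(\tau_2)$ is some $T_A$. If $A(h)\ne0$, then ${}^h\sigma_1$ is virtually isomorphic to $\sigma_2$, and so $h\Lambda_1h^{-1}=\Lambda_2$. After conjugation we have $h=e$ and $\Lambda_1=\Lambda_2=\Lambda$. Then every $A$ is supported in $\Lambda$, and
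\begin{equation}\label{faithful}
 \Hom_G\bigl(L^2(\tau_1),L^2(\tau_2)\bigr)=\Hom_\Lambda(\tau_1,\tau_2).
\end{equation}
The first part now follows from Schur's lemma.

For the second part we may assume that $\chi$ is irreducible. On some normal subgroup of finite index it is a sum of strongly irreducible twists. Let $\sigma$ be one of them. It is non-standard by Lemma \ref{standard}. Let $\Gamma_0\subset\Gamma$ be the stabilizer of the $\sigma$-isotypic component, and let $\chi_0$ be its action there. Then $\Gamma_0\subset\Lambda=\Lambda(\sigma)$, and $\chi=\Ind_{\Gamma_0}^\Gamma\chi_0$ by Clifford's theorem. Induction in stages gives
\[
 L^2(\Gamma\bs G,\chi)\cong L^2(\Gamma_0\bs G,\chi_0)\cong L^2\bigl(\Lambda\bs G,\Ind_{\Gamma_0}^\Lambda\chi_0\bigr).
\]
The last twist is virtually a multiple of $\sigma$. So it is semisimple, and its irreducible summands give reduced pairs. By the first part, the number of summands conjugate to a given reduced pair $(\Lambda,\tau)$ is $\dim\Hom_G(L^2(\tau),L^2(\chi))$. This proves uniqueness.

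In the third part, the condition is sufficient by induction in stages. Conversely, an isomorphism is a non-zero Hecke operator. So after conjugation $\chi_1$ and $\chi_2$ are virtually isomorphic, and $\Lambda=\Lambda(\chi_1)=\Lambda(\chi_2)$ contains both lattices. Now (\ref{faithful}), applied to $\tau_i=\Ind_{\Gamma_i}^\Lambda\chi_i$, shows that $\tau_1\cong\tau_2$.
\end{proof}

\end{document}
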